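# Constraints at all orders on the Loop-Quantum-Gravity dispersion relation from the black-hole entropy law

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that the black-hole area-entropy law forbids a correction to the energy-momentum dispersion relation linear in the Planck length $L_p$, while leaving room for a quadratic one. We replace the Bekenstein estimate behind that argument by a calculation of the emission of scalars, photons and Weyl fermions, order by order in $L_p$, and we find that no power of $L_p$ is allowed. Given a correction of any order, defined with respect to any regular preferred foliation, a black hole in a suitable weak tidal field emits quanta of opposite angular momentum at different temperatures. The generalized second law then fails for every choice of the entropy function. For the foliations usually considered the tidal field is not needed. We work with test fields and assume the usual vacuum condition at the horizon.

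## I. INTRODUCTION

The area $A$ of a black hole deserves to be called an entropy because of the generalized second law: the entropy $S$ of the hole plus that of the matter outside never decreases [1]. The law holds in relativistic field theory because the hole radiates every mode at the single temperature $dM/dS$ [2,3]. State counting in Loop Quantum Gravity gives [4]

$$S=\frac{A}{4L_p^2}+\rho\ln\frac{A}{L_p^2}+\dots \tag{1.1}$$

Semiclassical calculations in the same theory [5] have suggested that a particle of mass $\mu$ and energy $\mu\ll E\ll 1/L_p$ obeys

$$E\simeq p+\frac{\mu^2}{2p}+\alpha L_p^nE^{n+1}, \tag{1.2}$$

with $n$ a positive integer and $\alpha$ possibly dependent on helicity.

Amelino-Camelia, Arzano and Procaccini [6] confronted these two relations. Inserting (1.2) in Bekenstein's estimate of the smallest increase of area, they found that $n=1$ produces a term $\sqrt A/L_p$ which is absent from (1.1), and so they excluded that case. For $n=2$ they found a logarithm, and regarded that case as plausible. Later work argued that such corrections are compatible with the generalized second law [7].

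A different line of research points the other way. If two species have different limiting speeds, a black hole can drive a perpetual motion machine [8–10], although the classical version meets an obstruction when no external agent is allowed near the horizon [11]. These constructions do not cover (1.2), where all low-energy speeds agree. Refs. [9,10] expected the second law to fail there too, but did not derive it. Dispersive departures from a thermal spectrum have been estimated for general frames in two dimensions [12], and computed for particular flows or frames by contour integrals [13], by tunneling methods [14,15], and in de Sitter space [16]. These departures depend on the preferred frame. A calculation in one frame therefore cannot exclude (1.2), since the theory might select another.

Here we exclude (1.2) for every $n$ and every preferred foliation, without using the state counting. We make three assumptions:

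1. The particles are quanta of a test field on a solution of general relativity, treated as a power series in $L_p$.
2. The preferred frame is normal to a stationary foliation that crosses the horizon regularly.
3. At each order the field is in its vacuum at short distances across the horizon, as in the usual derivation of the Hawking effect.

In Section II we construct the modes near the horizon. In Section III we show that one exponent of these modes fixes the emission, and we evaluate its dependence on (1.2). In Section IV we compare this exponent with what the second law requires. The step that removes the dependence on the frame uses weak gravitomagnetic tidal fields, which probe the horizon in more independent ways than any foliation can compensate.

## II. THE DISPERSION RELATION AND ITS IMPLICATIONS FOR THE FIELD NEAR THE HORIZON

We set $\hbar=c=1$. Any stationary, spherically symmetric foliation of a Schwarzschild black hole of radius $r_s$ can be written as

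$$ds^2=-U^2dT^2+(dX+V\,dT)^2+r^2d\Omega^2,\qquad dr=U\,dX,\qquad U^2-V^2=f\equiv1-\frac{r_s}{r}. \tag{2.1}$$

We place the horizon at $X=0$. Regularity means that $U>0$ on and outside it, that $U$ and $V$ are smooth outside and analytic near $X=0$, and that $V=U\equiv U_H$ there. The foliation is otherwise arbitrary.

We also allow, to first order in a parameter $\epsilon$, a stationary odd-parity perturbation of multipole order $q\ge2$:

$$\delta(ds^2)=-2w\,r^2\sin^2\theta\,dt\,d\phi,\qquad w=\frac{\epsilon}{r_s}\,\varpi_q(x)\,P_q'(\cos\theta),\qquad x=\frac r{r_s}-1 . \tag{2.2}$$

Here $dt=dT-V\,dX/f$ is the Schwarzschild time and $P_q$ is a Legendre polynomial. The vacuum Einstein equations reduce to [17]

$$x\left[(1+x)\varpi_q''+4\varpi_q'\right]=\Lambda\,\varpi_q,\qquad \Lambda=(q-1)(q+2),$$

and the solution regular at the horizon is

$$\varpi_q=\sum_{j\ge1}c_jx^j,\qquad c_1=1,\qquad c_{j+1}=\frac{\Lambda-j(j+3)}{j(j+1)}\,c_j . \tag{2.3}$$

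Since $\varpi_q(0)=0$, the horizon does not rotate and (2.2) is analytic in $X$.

We cut the perturbation off smoothly at a large radius. This corresponds to distant stationary mass currents, which we take to be transparent to the field. At order $\epsilon$ these sources may also distort the metric by static axisymmetric terms, and the foliation may shift by an arbitrary function of $r$ and $\theta$. We allow both effects, provided they are analytic at the horizon. We call them *even terms*, because they are invariant under $\phi\to-\phi$.

We consider a scalar $\Phi$, the electromagnetic field $\mathbf F=\mathbf E+i\mathbf B$ with $\operatorname{div}\mathbf F=0$, and a Weyl spinor $\Psi$:

$$\begin{aligned}
\Big(\Box-\mu^2+\sum_{j\ge1}L_p^j\,\mathcal O_j\Big)\Phi&=0,\\
iD_T\mathbf F&=\operatorname{curl}\Big[\Big(U+\sum_{j\ge1}L_p^j\,\mathcal K_j\Big)\mathbf F\Big],\\
iD_T\Psi&=\Big(\tfrac12\{U,\mathcal D\}+\sum_{j\ge1}L_p^j\,\mathcal H_j\Big)\Psi .
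\end{aligned}\tag{2.4}$$

Here $D_T$ is the Lie derivative along the lapse times the unit normal, with $\mathbf F$ regarded as a two-form and $\Psi$ as a half-density, and $\mathcal D$ is the Dirac operator of the leaves.

The operators $\mathcal O_j$, $\mathcal K_j$, $\mathcal H_j$ are formally self-adjoint and have dimensions $j+2$, $j$, $j+1$. They are built covariantly from the metric and the normal, the last two with spatial derivatives only. Arbitrary couplings to curvature and to derivatives of the normal are permitted. The terms with the most derivatives on the field are then those of flat space, and they determine the dispersion relation. For example, $\mathcal K_1=\tfrac12\alpha\{U,\operatorname{curl}\}$ gives the birefringence of Gambini and Pullin [5].

Let $n$ be the first order at which the dispersion relation is modified. For $E\gg\mu$, Eq. (1.2) reads

$$p^2=E^2-2\alpha L_p^nE^{n+2}+O(L_p^{n+1}),\qquad\alpha\neq0. \tag{2.5}$$

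Antiparticles, or photons of the opposite helicity, obey the complex conjugate equation. We work in a sector where $\alpha\ne0$.

Take modes proportional to $e^{-i\omega T+im\phi}$, with $\omega>\mu$ (and $\mu=0$ for $\mathbf F$ and $\Psi$) and total angular momentum $\ell$. For $\epsilon\neq0$ we keep only the part of (2.4) diagonal in $\ell$; this is justified in Section III. Write $\hat k=-i\partial_X$. At $L_p=\epsilon=0$ the scalar and photon equations become

$$U\chi=(\omega+V\hat k)\psi,\qquad(\omega+\hat kV)\chi=(\hat kU\hat k+UW)\psi . \tag{2.6}$$

For the scalar, $\Phi=\psi Y_{\ell m}/r$, $\chi$ is an abbreviation, and $W=\ell(\ell+1)/r^2+\mu^2+r_s/r^3$. For the photon, $\mathbf F$ is the curl of $\psi\,{*dY_{\ell m}}+\chi Y_{\ell m}\,dX$, with $*$ the dual on the sphere, and $W=\ell(\ell+1)/r^2$. The two radial components of the spinor obey

$$\big[\tfrac12\{U-V,\hat k\}-\omega\big]\psi+UK\chi=0,\qquad\big[\tfrac12\{U+V,\hat k\}+\omega\big]\chi=UK\psi,\qquad K=\frac{\ell+1/2}{r}. \tag{2.7}$$

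In each pair the first equation gives $\chi$ without any integration. Hence $\chi$ can be eliminated by iteration at every order in $L_p$ and $\epsilon$. We are left with a single equation,

$$\Big[f\hat k^2-(2V\omega+iB)\,\hat k+C\Big]\psi+(\text{higher orders})\,\psi=0. \tag{2.8}$$

The functions $B$ and $C$ are analytic at $X=0$, and each higher order is a differential operator with analytic coefficients. From (2.6) and (2.7) one reads off

$$B(0)=(1+\sigma)\gamma,\qquad\gamma\equiv\partial_Xf|_{X=0}=\frac{U_H}{r_s},$$

where $\sigma=0$ for bosons and $\sigma=1/2$ for fermions. At lowest order $X=0$ is thus a regular singular point, with exponents $0$ and $i\nu_0-\sigma$, where $\nu_0=2r_s\omega$.

To continue the two solutions to higher orders, put $\psi=\exp(i\int y\,dX)$. The lowest-order function $y_0$ is analytic for the first solution. For the second it has a simple pole with residue $\nu_0+i\sigma$. Each higher-order term $\delta y$ obeys

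$$(2fy_0-2V\omega-iB)\,\delta y-if\,\partial_X\delta y=\text{terms built from lower orders}.$$

Acting on $X^j$, the left side gives a series that starts with $X^j$. Its first coefficient is

$$-\gamma\,[\nu_0+i(j+1+\sigma)]\qquad\text{or}\qquad\gamma\,[\nu_0-i(j+1-\sigma)] \tag{2.9}$$

for the first and second solution respectively. Neither number vanishes. By induction each $\delta y$ is a unique Laurent series, analytic in the first case and with a pole of finite order in the second. These series converge, because each solves a first-order linear equation with a regular singular point.

We have therefore obtained two solutions,

$$\psi_{\rm in}\ \ \text{analytic},\qquad\psi_{\rm up}=X^s g(X),\qquad s=i\nu-\sigma\equiv i\operatorname{Res}_{X=0}y, \tag{2.10}$$

where $g$ is meromorphic at each order and

$$\nu=\sum_{j\ge0}\nu_jL_p^j .$$

From now on the coefficients $\nu_j$ include their terms of order $\epsilon$.

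Self-adjointness of (2.4) provides a conserved flux $\mathcal J(\psi_1,\psi_2)$. It is a Hermitian form in the solutions and their derivatives, with analytic coefficients, and it is independent of $X$. This has two consequences.

- The constant $\mathcal J(\psi_{\rm up},\psi_{\rm up})$ is nonzero and equals $X^{s+\bar s}$ times a meromorphic function. Hence $s+\bar s$ is an integer, and $\nu$ is real.
- The constant $\mathcal J(\psi_{\rm in},\psi_{\rm up})$ equals $X^s$ times a meromorphic function. Since $s$ is not an integer, it vanishes.

Thus $\psi_{\rm up}$ and $\psi_{\rm in}$ are independent channels which, as at lowest order, carry flux away from and into the horizon. We normalize them to unit flux.

## III. THE EMISSION SPECTRUM AND ITS DEPENDENCE ON THE DISPERSION RELATION

We now apply the analyticity argument of Unruh and of Damour and Ruffini [18] to the solutions (2.10). Let $X_\pm^s$ equal $|X|^s$ for $\pm X>0$ and zero otherwise. Because $s$ is not an integer, $X_\pm^s\,g$ are distributions that solve (2.8) across the horizon at every order. The field operator there is

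$$\hat\psi=\hat a\,X_+^sg+\hat b^\dagger X_-^sg+\hat c\,\psi_{\rm in}.$$

The combinations

$$(X\pm i0)^sg=\big(X_+^s+e^{\pm i\pi s}X_-^s\big)\,g$$

contain at short distances only positive, respectively negative, frequencies in the preferred frame.

The vacuum assumption is the Hadamard condition at each order. It says that the singular part of $\hat\psi$ is of negative frequency when $\hat\psi$ stands on the right of a correlation function, and of positive frequency when it stands on the left:

$$\langle\cdots\hat b^\dagger\rangle=e^{-i\pi s}\langle\cdots\hat a\rangle,\qquad\langle\hat b^\dagger\cdots\rangle=e^{i\pi s}\langle\hat a\cdots\rangle .$$

The (anti)commutator of an interior field with an exterior one is the retarded response to an exterior source. At each order this response is smooth across the future horizon, so it has no $X_-^s$ component. Hence $\hat b^\dagger$ (anti)commutes with $\hat a^\dagger$. With upper signs for bosons,

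$$\langle\hat a^\dagger\hat a\rangle=e^{i\pi s}\langle\hat a^\dagger\hat b^\dagger\rangle=\pm e^{i\pi s}\langle\hat b^\dagger\hat a^\dagger\rangle=\pm e^{2\pi is}\langle\hat a\hat a^\dagger\rangle=e^{-2\pi\nu}\langle\hat a\hat a^\dagger\rangle .$$

The mode leaving the horizon therefore has occupation number

$$\mathcal N_H=\frac1{e^{2\pi\nu}\mp1}. \tag{3.1}$$

No geometric-optics approximation has been made. For $\nu=\nu_0$ this is Hawking's result.

Suppose radiation with occupation number $\mathcal N_{\rm in}$ is sent in independently from infinity. Flux conservation makes the exterior scattering unitary, so the outgoing occupation number is

$$\mathcal N_{\rm out}=\Gamma\,\mathcal N_H+(1-\Gamma)\,\mathcal N_{\rm in}, \tag{3.2}$$

where $\Gamma>0$ is the transmission probability. As usual in perturbation theory, particles at infinity are defined by switching off the corrections at a large radius. This affects $\Gamma$ but not $\nu$.

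We can now justify dropping the terms that change $\ell$, for incoming radiation that is thermal. Multiply each $\ell$ component of the field by $e^{i\vartheta\ell}$. This preserves the $\epsilon=0$ dynamics, the vacuum condition, the incoming state and the occupation numbers. It multiplies a term connecting $\ell$ to $\ell'$ by $e^{i\vartheta(\ell-\ell')}$. A contribution to $\mathcal N_{\rm out}$ linear in such a term must then vanish, so (3.2) holds through first order in $\epsilon$.

The coefficient $\nu_n$ depends on all the couplings in (2.4), but its growth at large quantum numbers depends only on (2.5). To see this, take $m=\pm\ell$ and let $\omega\to\infty$ with $\ell/\omega\to\xi>0$. Write the equation for $y/\omega$, divided by $\omega^2$, as a series in $L_p\omega$. Three things happen in the limit.

- Each derivative acting on $y$, and each term with fewer derivatives on the field, is suppressed by $1/\omega$.
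- The harmonics concentrate on the equator, so diagonal matrix elements tend to their values for a ray with $\theta=\pi/2$ and $p_\theta=0$.
- The numbers (2.9) for the second solution, divided by $\omega$, tend to $2U_H\neq0$.

By the first two facts the equation tends, coefficient by coefficient, to the algebraic condition (2.5) for a local plane wave of radial momentum $k=y$. Each Laurent coefficient of $y/\omega$ is obtained by finitely many additions, multiplications and divisions by the numbers in the third fact. It therefore converges to the corresponding coefficient of the algebraic solution, and so does the residue.

It remains to solve the algebraic problem. Leave aside the even terms for the moment. The perturbation (2.2) replaces $\omega$ by $\omega-mw$, and it shifts $k$ by $mwV/f$, which is analytic and has no residue. Thus, with $k$ denoting the shifted momentum,

$$p^2=k^2+\frac{\ell^2}{r^2},\qquad UE=\omega\eta+Vk,\qquad\eta=1\mp\xi\,w\big|_{\theta=\pi/2}.$$

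The outgoing root of $p^2=E^2$ is

$$k=\omega\,\frac{V\eta+UR}{f},\qquad E=\omega\,\frac{U\eta+VR}{f},\qquad R=\sqrt{\eta^2-f\xi^2/r^2}.$$

On this root $\partial_k(p^2-E^2)=2\omega R/U$. The correction in (2.5) then gives $\delta k\,dX=-\alpha L_p^nE^{n+2}\,dr/(\omega R)$, and we conclude that

$$\frac{\nu_n}{\omega^{n+1}}\ \longrightarrow\ F_\pm(\xi)=-\alpha\operatorname{Res}_{r=r_s}\left[\left(\frac{U\eta+VR}{f}\right)^{n+2}\frac{dr}{R}\right]. \tag{3.3}$$

The even terms enter the algebraic problem only through $m^2$. They add the same amount to $F_+$ and $F_-$.

For small $\xi$ it is convenient to introduce

$$z=U-V=\frac{f}{U+V}=\frac{x}{2U_H}+O(x^2),$$

which is a good coordinate near the horizon. The bracket in (3.3) then becomes $\eta^{n+1}dr/z^{n+2}$, up to corrections in powers of $\xi^2$.

## IV. A REQUIREMENT OF CONSISTENCY WITH THE GENERALIZED SECOND LAW

Let the entropy of the hole be any increasing function of its area. The horizon does not rotate, so absorbing an energy $dM$ changes the entropy by $\beta\,dM$. We leave the positive number $\beta$ free: it may depend in any way on $M$, $L_p$ and $\epsilon$.

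Illuminate the hole with thermal radiation at temperature $1/\beta$, and balance the entropy as in Ref. [3]. A mode with occupation number $\mathcal N$ carries an entropy of at most

$$h(\mathcal N)=\pm(1\pm\mathcal N)\ln(1\pm\mathcal N)-\mathcal N\ln\mathcal N,$$

with equality for a thermal state. Correlations between modes can only reduce the total. The generalized entropy therefore changes at a rate

$$\frac{dS_{\rm gen}}{dt}\le\sum_{\ell,m}\int\frac{d\omega}{2\pi}\Big[h(\mathcal N_{\rm out})-h(\mathcal N_{\rm in})-\beta\omega\,(\mathcal N_{\rm out}-\mathcal N_{\rm in})\Big], \tag{4.1}$$

where a sum over sectors is understood. The function $h$ is strictly concave and $h'(\mathcal N_{\rm in})=\beta\omega$. Every term in (4.1) is thus negative unless $\mathcal N_{\rm out}=\mathcal N_{\rm in}$. By (3.1) and (3.2), the second law requires

$$2\pi\nu=\beta\omega\qquad\text{for all }\omega,\ \ell,\ m. \tag{4.2}$$

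To contradict (4.2) it suffices to find two modes with different values of $\nu_n/\omega$. Whatever $\beta$ may be, one of them then misses (4.2) by an amount at least of order $L_p^n$. The same holds at neighbouring frequencies, and (4.1) is strictly negative. The two modes do not depend on $L_p$, so their energies lie far below the Planck scale as $L_p/r_s\to0$.

Consider first an isolated hole, $\epsilon=0$, and expand $r=\sum_jr_jz^j$. Eq. (3.3) gives

$$F_\pm(\xi)=-\alpha\operatorname{Res}\frac{dr}{z^{n+2}}+O(\xi^2)=-(n+2)\,\alpha\,r_{n+2}+O(\xi^2). \tag{4.3}$$

If $r_{n+2}\neq0$, then $\nu_n/\omega$ grows like $\omega^n$ at small fixed $\xi$, and (4.2) fails. This happens for every $n$ in the three standard foliations.

- For free fall from rest, $U=1$, one has $r=r_s/(1-z)^2$, so $r_j=(j+1)r_s$.
- For the Einstein-aether solution with $V=r_s/2r$ [19], one has $r=r_s/(1-z)$, so $r_j=r_s$.
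- For the maximal slicing, $V=3\sqrt3\,r_s^2/16r^2$ [19], solving $f=z(z+2V)$ gives

$$r=\frac{\sqrt3\,r_s}{4}\left[\frac{\sqrt3+1}{2\tau+1-\sqrt3}+\frac{\sqrt3-1}{2\tau+1+\sqrt3}\right],\qquad\tau=\sqrt{1-\tfrac{\sqrt3}{2}z}.$$

In the last case each fraction is a geometric series in $1-\tau$ with positive coefficients, and $1-\tau$ has positive Taylor coefficients in $z$. All the $r_j$ are therefore positive.

In the free-fall case the terms just computed give, for nearly radial modes with $r_s\omega\gg1$,

$$\frac{2\pi\nu}{\omega}\simeq4\pi r_s\Big[1-\tfrac12(n+2)(n+3)\,\alpha\,(L_p\omega)^n\Big]. \tag{4.4}$$

This is a frequency-dependent temperature of the kind found in Refs. [13–15], and it explains the pattern seen in Refs. [6,7]. If one sets $\omega\sim1/r_s$ and identifies (4.4) with $dS/dM$, one obtains a $\sqrt A$ term for $n=1$ and a logarithm for $n=2$. However, (4.2) must hold at all frequencies at once, and no change in $S(A)$ achieves that.

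The Taylor coefficients of $z(r)$ beyond the first are unrestricted, so there are foliations with $r_{n+2}=0$, for which (4.3) gives no constraint. We therefore turn on the tidal field and compare the modes $m=\ell$ and $m=-\ell$ at the same frequency. The even terms cancel in the difference, and (3.3) gives

$$F_+-F_-=2(n+1)\,\alpha\,\epsilon\,P_q'(0)\;\xi\,\big[I_q+O(\xi^2)\big],\qquad I_q=\operatorname{Res}_{x=0}\frac{\varpi_q\,dx}{z^{n+2}}. \tag{4.5}$$

Since $z$ has a simple zero, only $c_1,\dots,c_{n+1}$ contribute to $I_q$. By (2.3), $c_j$ is a polynomial in $\Lambda$ of degree $j-1$, with leading coefficient $1/[(j-1)!\,j!]$. The residue that multiplies $c_{n+1}$ is $(2U_H)^{n+2}$. Hence

$$I_q=\frac{(2U_H)^{n+2}}{n!\,(n+1)!}\,\Lambda^n+\text{lower powers of }\Lambda . \tag{4.6}$$

The foliation can alter the lower powers, but it cannot remove the leading one, because $U_H>0$. So $I_q$ is a polynomial in $\Lambda$ of degree exactly $n$, and it vanishes for at most $n$ multipoles.

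Among the $n+1$ values $q=3,5,\dots,2n+3$ there is thus one with $I_q\neq0$. For odd $q$ we also have $P_q'(0)\neq0$. Choosing $\xi$ small and then $\omega$ large, we find two modes with the same $\omega$ and $\ell$, and opposite $m$, whose values of $\nu_n$ differ at order $\epsilon$. This contradicts (4.2). The difference grows like $m\omega^n$, so it cannot be attributed to a small angular velocity of the horizon either, which would give a term independent of $\omega$.

Under the three assumptions of Section I we have thus shown the following.

> *Let a field of the type (2.4) have the dispersion relation (1.2), with $\alpha\neq0$ and any $n\ge1$, with respect to any regular foliation (2.1). Then, for at least one $q\in\{3,5,\dots,2n+3\}$, a Schwarzschild black hole in the weak tidal field (2.2) violates the generalized second law, whatever its entropy function $S(A)$. The rate of entropy loss is at least of order $\epsilon^2(L_p/r_s)^{2n}/r_s$. If $r_{n+2}\neq0$, as it is for the three standard foliations, the isolated hole also violates the law, at a rate at least of order $(L_p/r_s)^{2n}/r_s$.*

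The exclusion of the linear term in Ref. [6] therefore extends to the quadratic term that was left open there, and to all higher ones. It holds for either sign of $\alpha$ and for birefringent corrections, whose contributions to (4.1) cannot cancel between helicities. It does not depend on the value of $\rho$ in (1.1), or even on the absence of a $\sqrt A$ term. It confirms, within perturbation theory, the expectation of Refs. [9,10], by a process that needs no agent near the horizon.

Some possibilities remain outside the argument. We have not treated effects that vanish faster than every power of $L_p$, the back-reaction of the quanta, or operators that mix the two helicities. The vacuum condition is an assumption; for superluminal dispersion it amounts to a statement about the interior of the hole, discussed in Ref. [14]. The tidal argument does not cover a preferred frame that acquires vorticity, although (4.3) still does. Finally, Loop Quantum Gravity might deform Lorentz symmetry without selecting any frame, in which case its particles would not be described by (2.4).
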